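# A short proof of the fluctuation bounds for random-field random surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dario, Harel and Peled proved sharp bounds on the height and gradient of a uniformly convex $\nabla\phi$ surface in an independent random field. Their proof rests on the Nash–Aronson estimates for time-dependent conductances. We give a short proof that quotes no heat kernel estimate and no regularity theory. Harris's inequality reduces the height bounds to bounds on the response to a point source. We derive these from the Poincaré inequality on a cube and one algebraic identity. The proof also covers positively associated disorder.

## 1. Introduction

Fix integers $d\ge1$ and $L\ge2$, and let $\Lambda=\{-L,\dots,L\}^d$. Functions on $\Lambda$ are extended by zero to $\mathbb Z^d$. Give each edge $e=(z,z')$ of $\mathbb Z^d$ an orientation and set $\nabla f(e)=f(z')-f(z)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $\ell^2$ inner product and norm, on vertices or on edges. We write $|z|$ for the $\ell^\infty$ norm of $z\in\mathbb Z^d$.

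Let $V\in C^2(\mathbb R)$ be even, with $0<c_-\le V''\le c_+<\infty$, and let $\lambda>0$. For $\eta\in\mathbb R^\Lambda$, let $\mu^\eta$ be the probability measure on $\mathbb R^\Lambda$ with density proportional to $e^{-H^\eta}$, where
$$H^\eta(\phi)=\sum_{e\cap\Lambda\ne\emptyset}V(\nabla\phi(e))-\lambda(\eta,\phi).$$
Denote its expectation by $\langle\cdot\rangle_\eta$, and put $m_y(\eta)=\langle\phi(y)\rangle_\eta$. The symbols $\mathbb E$, $\operatorname{Var}$ and $\operatorname{Cov}$ refer to the randomness of $\eta$. Set
$$\kappa=\frac{c_+}{c_-},\qquad \theta=\frac{\lambda}{c_-},\qquad
\sigma_k=\begin{cases}L^{k-d}&d<k,\\ \log L&d=k,\\ 1&d>k.\end{cases}$$
Constants $c,C>0$ depend only on $d$ and $\kappa$, and may change from line to line.

**Theorem 1.** *Let $(\eta(x))_{x\in\Lambda}$ be independent, each of variance $1$.*

**(a) Heights.** *For every $y\in\Lambda$ we have $\operatorname{Var}m_y(\eta)\le C\theta^2\sigma_4$. If $|y|\le L/2$, then also $\operatorname{Var}m_y(\eta)\ge c\theta^2\sigma_4$.*

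**(b) Gradients.** *If each $\eta(x)$ has mean zero, then*
$$c\theta^2\sigma_2\le\frac1{|\Lambda|}\,\mathbb E\big\langle\|\nabla\phi\|^2\big\rangle_\eta\le C\theta^2\sigma_2+\frac2{c_-}.$$

**(c) Dependent fields.** *Part (a) remains true if independence is weakened to association, with the upper bound multiplied by $\chi=\max_x\sum_{x'}\operatorname{Cov}(\eta(x),\eta(x'))$.*

Here $\eta$ is *associated* if $\operatorname{Cov}(F(\eta),G(\eta))\ge0$ for all coordinatewise nondecreasing, square-integrable $F$ and $G$.

### Previous work

Parts (a) and (b) are Theorems 2 and 1 of Dario, Harel and Peled [DHP], their main results on real-valued surfaces, with the same hypotheses and conclusions. (They normalize (b) by $|\Lambda\cup\partial\Lambda|$, which only changes constants.) Their results on the integer-valued Gaussian free field concern a different model and are not treated here. Earlier results, including the Gaussian case, are due to van Enter–Külske [EK] and Cotar–Külske [CK]. As noted in [DHP], the upper bound in (b) for $d\ge3$ can be deduced from [CK].

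Part (a) is the harder statement, and I know of no proof other than that of [DHP]. That proof has four components:

1. the Funaki–Spohn coupling of Langevin dynamics [FuS];
2. the two-sided Nash–Aronson estimates on $\mathbb Z^d$, quoted from [GOS, Appendix B];
3. an appendix transferring those estimates to a box;
4. the Efron–Stein inequality for the upper bound, and a martingale argument for the lower bound.

Most of the difficulty is in item 2. The standard proof of such estimates [FaS] uses an $L^p$ iteration with exponential weights for the upper bound. For the lower bound it uses a weighted Poincaré inequality and a Riccati-type differential inequality. The related covariance bounds in [DD] and, recently, [BCS] also rely on heat kernel theory.

### What is new

We keep the coupling and replace items 2–4.

- **Only a time average needs a lower bound.** The thermal mean is a stationary quantity, so we can average over a long time interval. The time derivative in the logarithmic energy estimate then disappears, and the ordinary Poincaré inequality and Jensen's inequality finish the argument (Section 4). We never need a pointwise lower bound on a heat kernel.
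- **Polynomial decay suffices for the upper bound.** One weighted $\ell^2$ estimate gives it directly in the box (Section 3). There is no iteration and no passage through infinite volume.
- **Both variance bounds follow from one line**, namely (2) below. This also gives the extension (c), which is not in [DHP].

The ingredients have classical sources. Step 1 of Lemma 3 is Nash's argument [Na]. The polynomial weight in Step 2 follows [GNO] and [MO, Section 3]. The use of the logarithm goes back to Nash and Moser [Na, Mo]; see also [FaS]. Comparing functions of associated variables with linear functions is an idea of Newman [Ne]. For (b) we use the integration by parts of [EK, DHP], with an eigenvalue sum in place of Green function estimates.

We use two standard probabilistic facts without proof.

- *Harris's inequality* [H, EPW]: independent real random variables are associated.
- *Invariance for Langevin dynamics* (see [RT]): let $H\in C^2(\mathbb R^n)$ have Hessian bounded above and below by positive constants, and write $\partial H$ for its gradient. Let $B$ be a standard Brownian motion and $\alpha>0$. Then $d\phi_t=-\alpha\,\partial H(\phi_t)\,dt+\sqrt{2\alpha}\,dB_t$ has a unique global solution and preserves the probability measure proportional to $e^{-H}$.

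## 2. Reduction to a linear estimate

By *conductances* we mean continuous functions $t\mapsto a_t(e)\in[1,\kappa]$, $t\ge0$, one for each edge. They define symmetric matrices $A_t$ on $\mathbb R^\Lambda$ by
$$(A_tf,g)=\sum_e a_t(e)\nabla f(e)\nabla g(e).$$
Let $K$ be the matrix obtained when $a\equiv1$. It is positive definite, and $A_t\ge K$ as quadratic forms. For $t\ge s$, define $P_{t,s}$ by $\partial_tP_{t,s}=-A_tP_{t,s}$ and $P_{s,s}=I$. The response to a source at $x\in\Lambda$ is
$$w_t=\int_0^tP_{t,s}\delta_x\,ds,\qquad\text{so that}\qquad \dot w_t=-A_tw_t+\delta_x,\quad w_0=0.$$

**Proposition 2.** *There is $c_0=c_0(d,\kappa)\in(0,\frac12]$ such that the following hold for all conductances and all $x,y\in\Lambda$.*

**(i)** *For all $t\ge0$,*
$$0\le w_t(y)\le u_y(x):=C\int_0^\infty(1+\sqrt s+|x-y|)^{-d}e^{-cs/L^2}\,ds.$$

**(ii)** *If $|y|\le L/2$ and $|x-y|\le c_0L$, then*
$$\liminf_{T\to\infty}\frac1T\int_0^Tw_t(y)\,dt\ge \ell_y(x):=c\max(1,|x-y|)^{2-d}.$$

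Set $\ell_y(x)=0$ for all other pairs $x,y$. The proposition is proved in Sections 3 and 4.

### Proof of Theorem 1(a) and (c)

**Linearization.** Fix a deterministic $\eta$, a site $x$ and $\varepsilon>0$, and put $\eta'=\eta+\varepsilon\delta_x$. Run the Langevin dynamics $\phi_t,\phi_t'$ for $H^\eta,H^{\eta'}$, with $\alpha=1/c_-$ and the same Brownian motion. Start them from their invariant laws, independently of that Brownian motion. Write $\mathbf E$ for expectation in this coupling.

The noise cancels in $\zeta_t=\phi_t'-\phi_t$, leaving
$$\dot\zeta_t=-A_t\zeta_t+\varepsilon\theta\,\delta_x,\qquad
a_t(e)=\frac1{c_-}\int_0^1V''\big(\nabla\phi_t(e)+s\nabla\zeta_t(e)\big)\,ds\in[1,\kappa].$$
Thus $\zeta_t=P_{t,0}\zeta_0+\varepsilon\theta w_t$. Since $A_t\ge K$, we have $\mathbf E\|P_{t,0}\zeta_0\|\to0$. By stationarity, $\mathbf E\zeta_t(y)=m_y(\eta')-m_y(\eta)$ for all $t$. Hence
$$m_y(\eta')-m_y(\eta)=\varepsilon\theta\lim_{T\to\infty}\mathbf E\,\frac1T\int_0^Tw_t(y)\,dt.$$
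Proposition 2 and Fatou's lemma give, for every $\eta$,
$$\theta\,\ell_y(x)\le\frac{m_y(\eta+\varepsilon\delta_x)-m_y(\eta)}{\varepsilon}\le\theta\,u_y(x).\tag{1}$$

**Comparison of variances.** Now let $\eta$ be associated, with unit variances. This includes the independent case, where $\chi=1$. If $F,G$ are square integrable and both $F-G$ and $F+G$ are nondecreasing, then
$$\operatorname{Var}F-\operatorname{Var}G=\operatorname{Cov}(F-G,F+G)\ge0.\tag{2}$$
By (1), $m_y$ is Lipschitz, and (2) applies to the pairs $(F,G)=(\theta(u_y,\eta),\,m_y)$ and $(F,G)=(m_y,\,\theta(\ell_y,\eta))$. The covariances of $\eta$ are nonnegative, so
$$\theta^2\|\ell_y\|^2\le\theta^2\operatorname{Var}[(\ell_y,\eta)]\le\operatorname{Var}m_y\le\theta^2\operatorname{Var}[(u_y,\eta)]\le\chi\theta^2\|u_y\|^2.$$

**Summation.** If $|y|\le L/2$, then
$$\|\ell_y\|^2\ge c\Big(1+\sum_{1\le n\le c_0L}n^{3-d}\Big)\ge c\sigma_4.$$
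If $d\ge4$, then $u_y(x)\le C(1+|x-y|)^{2-d}$, so $\|u_y\|^2\le C\sum_{n=1}^{2L+1}n^{3-d}\le C\sigma_4$. If $d\le3$, then Minkowski's inequality and the bound $\sum_x(1+\sqrt s+|x-y|)^{-2d}\le Cs^{-d/2}$ give
$$\|u_y\|\le C\int_0^\infty s^{-d/4}e^{-cs/L^2}\,ds\le CL^{2-d/2}=C\sigma_4^{1/2}.\qquad\blacksquare$$

## 3. The upper bound in Proposition 2

### Two elementary tools

The first is the Poincaré inequality on a cube $Q$ with $n^d$ vertices:
$$\sum_{z,z'\in Q}(f(z)-f(z'))^2\le d\,n^{d+2}\sum_{e\subset Q}(\nabla f(e))^2.\tag{3}$$
To prove it, join $z$ to $z'$ by changing the coordinates in order, and apply Cauchy–Schwarz. Each path has at most $dn$ edges, and each edge lies on at most $n^{d+1}$ paths.

The left side of (3) equals $2n^d\sum_Qf^2-2(\sum_Qf)^2$. Summing over a tiling of $\mathbb Z^d$ by such cubes gives, for $f\in\mathbb R^\Lambda$ and every integer $n\ge1$,
$$\|f\|^2\le dn^2\|\nabla f\|^2+n^{-d}\|f\|_1^2.\tag{4}$$
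Taking $n=4L+2$ and using $\|f\|_1^2\le|\Lambda|\,\|f\|^2$, we also get
$$\|f\|^2\le CL^2\|\nabla f\|^2.\tag{5}$$

The second tool is the ground state identity. For $f\in\mathbb R^\Lambda$ and $h:\mathbb Z^d\to\mathbb R$,
$$(A_tf,h^2f)=\sum_{e=(z,z')}a_t(e)\Big[(\nabla(hf)(e))^2-f(z)f(z')(\nabla h(e))^2\Big].\tag{6}$$
It holds edge by edge, since $(f'-f)(h'^2f'-h^2f)=(h'f'-hf)^2-ff'(h'-h)^2$ for any four numbers $f,f',h,h'$.

### Spreading of a point mass

The matrix $2d\kappa I-A_t$ has nonnegative entries, and its entries between neighbours are at least $1$. The Picard series for $e^{2d\kappa(t-s)}P_{t,s}$ therefore shows that all entries of $P_{t,s}$ are positive when $t>s$. In particular, $w_t>0$ on $\Lambda$ for $t>0$.

Put $p_t=P_{t,0}\delta_x$. Since $(A_tp_t,\mathbf 1_\Lambda)\ge0$, we have $\|p_t\|_1\le1$. Write $Q(x,R)=\{z:|z-x|\le R\}$.

**Lemma 3.** *For all $t\ge0$ and $y\in\Lambda$,*
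$$p_t(y)\le C(1+\sqrt t+|x-y|)^{-d}e^{-ct/L^2}.\tag{7}$$
*Moreover, there is an integer $M=M(d,\kappa)\ge1$ such that, for every integer $r\ge1$ with $Q(x,2Mr)\subset\Lambda$,*
$$\sum_{z\in Q(x,2Mr)}p_t(z)\ge\tfrac12\qquad\text{for }t\le2r^2.\tag{8}$$

Any estimate on $p_t$ that holds for all conductances applies to every column of $P_{t,s}$, with elapsed time $t-s$. It also applies to every row, because $q_\tau=P_{t,t-\tau}^{\mathsf T}\delta_y$ solves $\dot q_\tau=-A_{t-\tau}q_\tau$. In particular, **integrating (7) proves Proposition 2(i).**

**Proof.** *Step 1: the $\ell^2$ norm.* Let $N_0(t)=\|p_t\|^2\in(0,1]$. Then $\dot N_0\le-2\|\nabla p_t\|^2$. Applying (4) with $n=\lceil(2/N_0)^{1/d}\rceil$ gives $\dot N_0\le-cN_0^{1+2/d}$, so $N_0(t)\le C(1+t)^{-d/2}$. By (5), also $\dot N_0\le-cN_0/L^2$. Using the first bound at time $t/2$ and the second on $[t/2,t]$, we obtain
$$\|p_t\|^2\le C(1+t)^{-d/2}e^{-ct/L^2}.\tag{9}$$

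*Step 2: one weight.* For $R\ge1$, let
$$h(z)=h_x(z)=\min(1+|z-x|,R)^d,\qquad N(t)=\|hp_t\|^2.$$
At either endpoint $z$ of an edge $e$, we have $|\nabla h(e)|\le Ch(z)^{1-1/d}$, uniformly in $R$. So (6), the inequality $2ab\le a^2+b^2$, Hölder's inequality and (9) give
$$\dot N+2\|\nabla(hp_t)\|^2\le C\sum_z h^{2-2/d}p_t^2\le CN^{1-1/d}N_0^{1/d}\le CN^{1-1/d}(1+t)^{-1/2}.$$
Thus $\frac{d}{dt}N^{1/d}\le C(1+t)^{-1/2}$. As $N(0)=1$, this gives $N(t)\le C(1+t)^{d/2}$. Substituting back and integrating,
$$\|hp_t\|^2+\int_0^t\|\nabla(hp_s)\|^2\,ds\le C(1+t)^{d/2}.\tag{10}$$

*Step 3: proof of (7).* Write $p_t(y)=(p,q)$ with $p=P_{t/2,0}\delta_x$ and $q=P_{t,t/2}^{\mathsf T}\delta_y$. By (9),
$$p_t(y)\le\|p\|\,\|q\|\le C(1+t)^{-d/2}e^{-ct/L^2}.$$
Now take $R=1+|x-y|/2$. At every vertex, at least one of $h_x,h_y$ equals $R^d$. Hence (9) and (10) give
$$R^dp_t(y)\le\|h_xp\|\,\|q\|+\|p\|\,\|h_yq\|\le Ce^{-ct/L^2}.$$
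These two bounds together are (7).

*Step 4: proof of (8).* For an integer $R\ge1$ with $Q(x,2R)\subset\Lambda$, define the cutoff
$$\psi_{x,R}(z)=\min\big\{1,(2-|z-x|/R)_+\big\}.$$
It equals $1$ on $Q(x,R)$, vanishes outside $Q(x,2R)$, and satisfies $\|\nabla\psi_{x,R}\|^2\le CR^{d-2}$.

Write $\psi=\psi_{x,R}$. On an edge where $\nabla\psi\ne0$, the weight $h$ equals $R^d$ at both endpoints, so $\nabla p_s=R^{-d}\nabla(hp_s)$ there. By Cauchy–Schwarz and (10),
$$1-(p_t,\psi)=\int_0^t(A_sp_s,\psi)\,ds\le\kappa R^{-d}\|\nabla\psi\|\int_0^t\|\nabla(hp_s)\|\,ds\le C\Big(\frac{1+t}{R^2}\Big)^{(d+2)/4}.$$
For $R=Mr$ and $t\le2r^2$, the right side is at most $\frac12$ once $M$ is large. $\blacksquare$

## 4. The lower bound in Proposition 2

If $x=y$, then $\dot w_t(x)\ge1-2d\kappa\,w_t(x)$. Hence $\liminf_{t\to\infty}w_t(x)\ge1/(2d\kappa)$, as required.

Otherwise let $c_0=1/(12M)$, and suppose that $|y|\le L/2$ and $1\le r:=|x-y|\le c_0L$. Set
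$$Q=Q(y,3Mr),\qquad \psi=\psi_{y,3Mr},\qquad D_t=r^{2-d}\sum_{e\subset Q}(\nabla\log w_t(e))^2.$$
Then $Q(y,6Mr)\subset\Lambda$, and $Q$ contains both $Q(x,2Mr)$ and $Q(y,2Mr)$.

**Step 1: $D_t$ is bounded on average.** Apply (6) with $f=w_t$, and with $h=\psi/w_t$ on $\Lambda$ and $h=0$ elsewhere. Then $hw_t=\psi$. On an edge $e=(z,z')$ of $Q$ we have $\psi=1$ at both ends, so
$$w_t(z)w_t(z')(\nabla h(e))^2=2\cosh(\nabla\log w_t(e))-2\ge(\nabla\log w_t(e))^2.$$
On all other edges the left side is nonnegative. Since $\dot w_t\ge-A_tw_t$ pointwise,
$$\frac d{dt}\sum_{z\in\Lambda}\psi^2\log w_t\ge-(A_tw_t,h^2w_t)\ge r^{d-2}D_t-\kappa\|\nabla\psi\|^2\ge r^{d-2}(D_t-C).$$
The sum on the left is finite at time $2r^2$. By Proposition 2(i), it is bounded above uniformly in $t$. Integrating and dividing by $T$, we get
$$\limsup_{T\to\infty}\frac1T\int_{2r^2}^{2r^2+T}D_t\,dt\le C.\tag{11}$$

**Step 2: $D_t$ controls the response at $y$.** Fix $t\ge2r^2$, and put
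$$F=r^{-2}\int_{r^2}^{2r^2}P_{t,t-s}\delta_x\,ds,\qquad G=P_{t+r^2,t}^{\mathsf T}\delta_y.$$
By positivity of $P$ and the definition of $w$,
$$w_t\ge r^2F,\qquad w_{t+r^2}(y)\ge(G,w_t).$$
By Lemma 3, both $F$ and $G$ are at most $Cr^{-d}$ everywhere, and each has mass at least $\frac12$ in $Q$. Let $f$ and $g$ be their restrictions to $Q$, normalized to be probability vectors. Then
$$f,g\le Cr^{-d},\qquad w_t\ge\tfrac12r^2f,\qquad w_{t+r^2}(y)\ge\tfrac12(g,w_t).$$

Put $v=\log w_t$ on $Q$. By Jensen's inequality,
$$\log\big(2w_{t+r^2}(y)\big)\ge(g,v).$$
A probability vector on $Q$ has entropy at most $\log|Q|$, so
$$(f,v)\ge\log\frac{r^2}2+\sum_Qf\log f\ge\log\frac{r^2}{2|Q|}\ge\log(cr^{2-d}).$$
By Cauchy–Schwarz and (3),
$$\big((f,v)-(g,v)\big)^2\le\sum_{z,z'\in Q}f(z)g(z')(v(z)-v(z'))^2\le CD_t.$$
Since $\sqrt{CD_t}\le C+D_t$, the last three displays give
$$w_{t+r^2}(y)\ge c\,r^{2-d}e^{-D_t}.$$
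Average this over $t\in[2r^2,2r^2+T]$ and let $T\to\infty$. Jensen's inequality and (11) yield Proposition 2(ii). $\blacksquare$

This completes the proof of Theorem 1(a) and (c).

## 5. Proof of Theorem 1(b)

Fix $\eta$, and put $b=K^{-1}\eta$ and $J=\langle\|\nabla\phi\|^2\rangle_\eta$. Then $(\eta,f)=(\nabla b,\nabla f)$ for all $f\in\mathbb R^\Lambda$. Integration by parts gives $\langle(X,\partial H^\eta)\rangle_\eta=\langle\operatorname{div}X\rangle_\eta$ for the vector fields $X(\phi)=b$ and $X(\phi)=\phi$. Explicitly,
$$\big\langle(V'(\nabla\phi),\nabla b)\big\rangle_\eta=\lambda\|\nabla b\|^2,\qquad
\big\langle(V'(\nabla\phi),\nabla\phi)\big\rangle_\eta=|\Lambda|+\lambda\big\langle(\nabla b,\nabla\phi)\big\rangle_\eta.$$
Since $V'(0)=0$, we have $|V'(s)|\le c_+|s|$ and $sV'(s)\ge c_-s^2$. By Cauchy–Schwarz, the two identities imply $\lambda\|\nabla b\|\le c_+\sqrt J$ and $c_-J\le|\Lambda|+\lambda\|\nabla b\|\sqrt J$. Therefore
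$$\kappa^{-2}\theta^2\|\nabla b\|^2\le J\le\theta^2\|\nabla b\|^2+2|\Lambda|/c_-.$$

It remains to compute $\mathbb E\|\nabla b\|^2=\mathbb E(\eta,K^{-1}\eta)=\operatorname{tr}K^{-1}$. The eigenvectors of $K$ are products of sines, and its eigenvalues are
$$\sum_{i=1}^d4\sin^2\frac{\pi k_i}{4L+4}\asymp\frac{|k|^2}{L^2},\qquad k\in\{1,\dots,2L+1\}^d,$$
where $\asymp$ denotes equality up to factors depending only on $d$. Hence
$$\frac{\operatorname{tr}K^{-1}}{|\Lambda|}\asymp L^{2-d}\sum_{n=1}^{2L+1}n^{d-3}\asymp\sigma_2.\qquad\blacksquare$$
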